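\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{master}{Master}[section]
\newtheorem{prop}[master]{Proposition}
\newtheorem{thm}[master]{Theorem}
\newtheorem{fact}[master]{Fact}
\newtheorem{lem}[master]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[master]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[master]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cond}[1]{(#1)_A^\omega}

\begin{document}
\title[A short proof of Carlson-Simpson canonization]{A short proof of the canonization theorem for the Carlson-Simpson forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Doucha \cite{Do} showed that below any condition of the Carlson-Simpson forcing, an analytic equivalence relation can be made equal to the coordinatewise relation given by a partition of the alphabet. We give a short proof of this theorem. The only result it quotes is that analytic sets have the Baire property; it uses neither forcing nor any Ramsey theorem. The argument also applies to coanalytic equivalence relations and to Baire measurable colorings.
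\end{abstract}
\maketitle

\section*{Introduction}
The Dual Ramsey theorem of Carlson and Simpson \cite{CaSi} deals with finite colorings of partitions of $\omega$. Its basic case says that a finite coloring of $A^\omega$ whose colors have the Baire property, $A$ being a finite alphabet, is constant on an infinite-dimensional combinatorial subspace. Working within the program of \cite{KSZ}, Doucha \cite{Do} replaced the coloring by an arbitrary analytic equivalence relation. He proved that on a suitable subspace the relation is induced, coordinate by coordinate, by a partition of $A$. The same relations appear in the finite canonical Hales-Jewett theorem of Pr\"omel and Voigt \cite{PV1}, and a canonical form of the Dual Ramsey theorem had been obtained by Pr\"omel, Simpson and Voigt \cite{PSV}. Doucha's theorem was recently applied in \cite{UY}.

The only earlier proof of it that we know is the one in \cite{Do}. It uses a family of reduced product forcings, elementary submodels, two nested fusions and analytic absoluteness, followed by a case analysis involving alternating paths and the sizes of connected components of graphs. The proof given here has two short steps. First we write down a single variable word along which the relation is open in a suitable sense. Then we fix finitely many of its variables so as to maximize the size of a subset of $A\times A$. The resulting word already canonizes the relation.

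Several ideas are borrowed. It is Doucha's idea to sort pairs of points by a graph on $A$ and to make every pair generic for its own graph, and he also exploits loops, transitivity and an extremal graph. Our variable word is built by the end-extension method that Pr\"omel and Voigt \cite{PV2} used for colorings with the Baire property (see \cite[Section 3.1]{DFSW} for an exposition), a relative of Mycielski's theorem \cite{My}. The simplification comes from applying that method to all graphs at once, in place of the forcings, and from the particular extremal choice, which removes the case analysis.

For a two-letter alphabet the theorem has the following concrete consequence, stated in \cite{Do}. A version for Baire partitions is among the corollaries of \cite{PSV} announced in \cite{Pr}.
\begin{thm}\label{introcor}
For every analytic equivalence relation on $\mathcal{P}(\omega)$ there are pairwise disjoint non-empty sets $A_0,A_1,\ldots\subseteq\omega$ such that the unions $\bigcup_{i\in I}A_i$, where $0\in I\subseteq\omega$, are either all equivalent or pairwise inequivalent.
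\end{thm}

\section{Preliminaries and notation}
Throughout, $A$ is a finite alphabet with at least two letters, disjoint from $\omega$. The entries of a sequence $x$ are denoted by $x_0,x_1,\ldots$, and concatenation is written as juxtaposition. We recall the objects of \cite{CaSi} and \cite{Do}, and then describe them by words.
\begin{defin}[Carlson-Simpson forcing]
Consider partitions of $A\cup\omega$ in which no block contains two letters. A block containing no letter is \emph{free}. A \emph{condition} is such a partition with infinitely many free blocks, and $\Cond{\omega}$ is the set of conditions. We write $Y\preceq X$ if each block of $X$ is included in a block of $Y$.

A partition without free blocks is identified with the element of $A^\omega$ that sends each number to the letter in its block. For a condition $X$, the set $[X]\subseteq A^\omega$ consists of all $x\preceq X$ without free blocks.
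\end{defin}

\begin{defin}[Variable words]
A \emph{word} is a finite or infinite sequence of letters of $A$ and variables $v_0,v_1,\ldots$. If $w$ is a word and $x$ is a sequence of letters with an entry $x_i$ for each $v_i$ occurring in $w$, then $w(x)$ is the result of replacing each $v_i$ by $x_i$. A \emph{variable word} is an infinite word in which every variable occurs, possibly infinitely often.
\end{defin}
A variable word describes a condition: the positions of a letter $a$ form a block together with $a$, and the positions of each variable form a free block. Every condition is described in this way once its free blocks are numbered, and we use one symbol for the word and the condition. The map $x\mapsto X(x)$ is then a homeomorphism of $A^\omega$ onto $[X]$. If $X$ and $V$ are variable words, then replacing each $v_i$ in $X$ by the entry $V_i$ gives a variable word $Y\preceq X$ with $Y(x)=X(V(x))$. For $s\in A^{<\omega}$, the map $x\mapsto sx$ is given by the variable word $sv_0v_1\ldots$.

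The next statement contains Lemma 2.3 of \cite{CaSi}. It also contains the fact, proved in \cite{Do}, that the Borel sets including no $[X]$ form a $\sigma$-ideal. We do not use it, and derive it at the end of the paper.
\begin{prop}\label{ideal}
Let $X\in\Cond{\omega}$ and $[X]=\bigcup_{i\in\omega}B_i$, where each $B_i$ has the Baire property in $[X]$. Then $[Y]\subseteq B_i$ for some condition $Y\preceq X$ and some $i$.
\end{prop}

The one classical result needed for the main theorem is the following.
\begin{fact}[Lusin-Sierpi\'nski; see {\cite[Theorem 21.6]{Ke}}]\label{BP}
An analytic subset $D$ of a Polish space has the Baire property. That is, there are an open set $O$ and dense open sets $U_0\supseteq U_1\supseteq\ldots$ such that $D$ and $O$ have the same intersection with $\bigcap_m U_m$.
\end{fact}

\section{Canonization}
For a partition $\mathcal{B}$ of $A$, let $x\mathrel{E_\mathcal{B}}y$ mean that $x_i$ and $y_i$ lie in the same piece of $\mathcal{B}$ for every $i\in\omega$.
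\begin{thm}[Doucha {\cite[Theorem 2.1]{Do}}]\label{main}
Let $X\in\Cond{\omega}$ and let $E$ be an analytic equivalence relation on $[X]$. Then there are a condition $Y\preceq X$ and a partition $\mathcal{B}$ of $A$ such that $E\upharpoonright[Y]=E_\mathcal{B}\upharpoonright[Y]$.
\end{thm}
The partition into singletons gives the identity, and the partition $\{A\}$ gives the full relation. For $|A|=2$ there are no others, which is total canonization in the language of \cite{KSZ}.

\begin{defin}[Graphs]
We identify a pair $z=(x,y)$ of sequences of letters of the same length with the sequence of pairs $z_i=(x_i,y_i)$. A \emph{graph} is a set $G\subseteq A\times A$ containing all \emph{loops} $(a,a)$; it need not be symmetric. Thus $G^\omega$ is a closed subset of $A^\omega\times A^\omega$. For a finite or infinite sequence $z$ of pairs, $\Gamma(z)$ is the graph consisting of the loops and the entries of $z$.
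\end{defin}
For a word $w$ and $z=(x,y)$ we put $w(z)=(w(x),w(y))$. In other words, $v_i$ is replaced by $z_i$ and a letter $a$ by $(a,a)$. Hence, for a variable word $W$ and a graph $G$,
\begin{equation}\label{inv}
W(z)\in G^\omega\iff z\in G^\omega.
\end{equation}

\begin{lem}\label{open}
Let $D\subseteq A^\omega\times A^\omega$ be analytic. There is a variable word $W$ such that the set $F=\{z:W(z)\in D\}$ has the following property: if $z\in F$ and $p$ is a sufficiently long initial segment of $z$, then $pz'\in F$ for all $z'\in\Gamma(z)^\omega$.
\end{lem}
We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{open} to $D=\{z:X(z)\in E\}$, obtaining $W$ and $F$. Then $F$ is an equivalence relation on $A^\omega$, and so is
\[
F_s=\{(x,y):sx\mathrel{F}sy\}
\]
for each $s\in A^{<\omega}$. Among all pairs $(s,S)$, where $S$ is a graph with $S^\omega\subseteq F_s$, choose one with $|S|$ as large as possible. Such pairs exist, since $S$ may consist of the loops alone. We show that $F_s=S^\omega$.

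Let $(x,y)\in F_s$ and put $G=\Gamma(x,y)=\Gamma(sx,sy)$. The lemma gives an initial segment $(t,u)$ of $(sx,sy)$, with $t$ extending $s$, such that $tx'\mathrel{F}uy'$ for all $(x',y')\in G^\omega$. This applies also to $(y',y')$, so
\[
tx'\mathrel{F}uy'\mathrel{F}ty'\qquad\text{for all }(x',y')\in G^\omega.
\]
Hence $G^\omega\subseteq F_t$. We also have $S^\omega\subseteq F_t$, because $t$ extends $s$ and $S$ contains the loops. Consider the composition
\[
T=\{(a,c):(a,b)\in G\text{ and }(b,c)\in S\text{ for some }b\in A\}.
\]
Choosing the middle letter in each coordinate and using the transitivity of $F_t$, we get $T^\omega\subseteq F_t$. Since $G$ and $S$ contain the loops, $T\supseteq G\cup S$. The maximality of $|S|$ gives $T=S$. So $G\subseteq S$, that is, $(x,y)\in S^\omega$.

Thus $F_s=S^\omega$. Looking at constant sequences, we see that $S$ is an equivalence relation on $A$, and $S^\omega=E_\mathcal{B}$ for the partition $\mathcal{B}$ into its classes. Let $Y\preceq X$ be the variable word with $Y(x)=X(W(sx))$. By \eqref{inv},
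\[
Y(z)\in E\iff z\in F_s\iff z\in S^\omega\iff Y(z)\in E_\mathcal{B}
\]
for all $z\in A^\omega\times A^\omega$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{open}]
For each graph $G$, apply Fact \ref{BP} to $D\cap G^\omega$ in the space $G^\omega$. We get an open set $O_G$ and decreasing dense open sets $U_{G,m}$ in that space such that $D$ and $O_G$ agree on $C_G=\bigcap_m U_{G,m}$. We construct $W$ so that
\begin{equation}\label{generic}
W(z)\in C_{\Gamma(z)}\qquad\text{for all }z\in A^\omega\times A^\omega.
\end{equation}

We repeatedly lengthen a finite word $w$, initially empty, using only the variables $v_0,\ldots,v_m$ up to stage $m$. At stage $m$, append $v_m$, and then treat each of the finitely many $p\in(A\times A)^{m+1}$ in turn, as follows. Put $G=\Gamma(p)$. The entries of $w(p)$ lie in $G$, and $U_{G,m}$ is dense open. So there is $q\in G^{<\omega}$ such that every element of $G^\omega$ beginning with $w(p)q$ lies in $U_{G,m}$. Each entry of $q$ is a loop $(a,a)$ or an entry $p_i$ of $p$. Writing $a$ or $v_i$ accordingly, we obtain a word $w'$ with $w'(p)=q$. Replace $w$ by $ww'$.

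Let $W$ be the resulting variable word. Given $z$, put $G=\Gamma(z)$. For all large $m$, the initial segment $p$ of $z$ of length $m+1$ has $\Gamma(p)=G$. The sequence $W(z)\in G^\omega$ begins with the sequence $w(p)q$ chosen for this $p$, so $W(z)\in U_{G,m}$. As these sets decrease, \eqref{generic} follows.

Now suppose that $z\in F$, and again put $G=\Gamma(z)$. Then $W(z)\in D\cap C_G\subseteq O_G$, and $W$ maps $G^\omega$ continuously into itself. So if $p$ is a sufficiently long initial segment of $z$, then $\Gamma(p)=G$ and $W(pz')\in O_G$ for all $z'\in G^\omega$. For such $z'$ we have $\Gamma(pz')=G$, and \eqref{generic} gives $W(pz')\in O_G\cap C_G\subseteq D$. That is, $pz'\in F$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{more}
Analyticity was used only to know that $D\cap G^\omega$ has the Baire property in $G^\omega$ for each graph $G$. So the theorem holds for coanalytic $E$ as well.

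It also holds for the relation $f(x)=f(y)$, where $f$ is a Baire measurable map from $[X]$ to a Polish space (compare \cite{PSV}). Indeed, the map $x\mapsto f(X(x))$ has a continuous restriction to some dense $G_\delta$ set $C\subseteq A^\omega$ \cite[Theorem 8.38]{Ke}. Since $G$ contains the loops, both projections $G^\omega\to A^\omega$ are continuous and open. Hence $G^\omega\cap(C\times C)$ is a dense $G_\delta$ subset of $G^\omega$, and $D$ meets it in a relatively closed set. So $D\cap G^\omega$ has the Baire property in $G^\omega$. Thus the restriction to analytic partitions noted in \cite[Remark 2.2]{Do} disappears.
\end{remark}

It remains to derive the two consequences stated earlier, which we do as in \cite{Do}.
\begin{proof}[Proof of Proposition \ref{ideal}]
Let $f(x)$ be the least $i$ with $x\in B_i$. This map is Baire measurable, so by Remark \ref{more} the relation $f(x)=f(y)$ agrees with some $E_\mathcal{B}$ on $[Y]$ for some condition $Y\preceq X$. If $\mathcal{B}$ had two or more pieces, then by \eqref{inv} the relation $E_\mathcal{B}$ would have uncountably many classes on $[Y]$. So $\mathcal{B}=\{A\}$ and $f$ is constant on $[Y]$.
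\end{proof}

\begin{proof}[Proof of Theorem \ref{introcor}]
Let $A=\{a,b\}$ and identify $x\in A^\omega$ with the set $\{k:x_k=b\}$. Theorem \ref{main}, applied to $X=v_0v_1\ldots$, gives a variable word $Y$ such that the relation is full or is the identity on $[Y]$. Let $A_0$ be the set of positions of $b$ and $v_0$ in $Y$, and for $i\geq1$ let $A_i$ be the set of positions of $v_i$. All the unions in question belong to $[Y]$.
\end{proof}

\begin{thebibliography}{10}
\bibitem{CaSi}
T. J. Carlson, S. G. Simpson, \emph{A dual form of Ramsey's theorem}, Adv. in Math. 53 (1984), 265--290
\bibitem{Do}
M. Doucha, \emph{Canonization of analytic equivalences on the Carlson-Simpson forcing}, arXiv:1304.3019, 2013
\bibitem{DFSW}
D. D. Dzhafarov, S. Flood, R. Solomon, L. Westrick, \emph{Effectiveness for the Dual Ramsey Theorem}, arXiv:1710.00070
\bibitem{KSZ}
V. Kanovei, M. Sabok, J. Zapletal, \emph{Canonical Ramsey Theory on Polish Spaces}, Cambridge Tracts in Mathematics 202, Cambridge University Press, Cambridge, 2013
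\bibitem{Ke}
A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer-Verlag, New York, 1995
\bibitem{My}
J. Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. 55 (1964), 139--147
\bibitem{Pr}
H. J. Pr\"omel, \emph{A dual form of Erd\H{o}s-Rado's canonization theorem} (announcement), S\'em. Lothar. Combin. 10 (1984)
\bibitem{PSV}
H. J. Pr\"omel, S. G. Simpson, B. Voigt, \emph{A dual form of Erd\H{o}s-Rado's canonization theorem}, J. Combin. Theory Ser. A 42 (1986), 159--178
\bibitem{PV1}
H. J. Pr\"omel, B. Voigt, \emph{Canonical partition theorems for parameter sets}, J. Combin. Theory Ser. A 35 (1983), 309--327
\bibitem{PV2}
H. J. Pr\"omel, B. Voigt, \emph{Baire sets of $k$-parameter words are Ramsey}, Trans. Amer. Math. Soc. 291 (1985), 189--201
\bibitem{UY}
S. Unger, C. Yung, \emph{Projections between Ramsey quasi-orders and topological Ramsey spaces}, arXiv:2611.12505, 2026
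\end{thebibliography}
\end{document}
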